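# The degree-truncated choice number of 3-connected planar graphs is 10

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richter asked whether every 3-connected non-complete planar graph can be coloured from lists of size $\min\{d(v),6\}$. The answer is no, and the correct constant was known to be 10 or 11. We prove that it is 10, as conjectured by Xu, Zhou, Zhu and Zhu. We prove the stronger statement that every such graph has an Alon–Tarsi orientation with out-degrees less than $\min\{d(v),10\}$. Hence 10 is also the exact constant for on-line list colouring and for Alon–Tarsi orientations, where the previous bound was 16.

## 1. Introduction

All graphs are finite and simple. A graph $G$ is *degree-truncated $k$-choosable* if it has a proper colouring from any lists with $|L(v)|\ge\min\{d_G(v),k\}$. Richter asked whether every 3-connected non-complete planar graph is degree-truncated 6-choosable (see [6]). Some connectivity is needed, as $K_{2,k^2}$ shows.

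Let $k^*$ be the least constant that can replace 6 in this question. Zhou, Zhu and Zhu [12] proved $8\le k^*\le16$. Jiang, Xu, Xu and Zhu [7] proved $9\le k^*\le12$. Xu, Zhou, Zhu and Zhu [10] proved $10\le k^*\le11$ and conjectured that $k^*=10$. They verified the conjecture when the vertices of degree at least 11 induce a 4-choosable graph.

We use the vertices of a graph as variables and write $P_G=\prod_{uv\in E(G)}(u-v)$, which is defined up to sign. The graph $G$ is *$f$-AT* if $P_G$ has a monomial with nonzero coefficient in which each $v$ has exponent less than $f(v)$. Equivalently, $G$ has an Alon–Tarsi orientation with out-degrees less than $f$. Such a graph is $f$-choosable [1], and even on-line $f$-choosable [8]. For the on-line and Alon–Tarsi versions of Richter's problem the best known constant was 16, from [11]; see the discussion in [7].

**Theorem 1.** *Every 3-connected non-complete planar graph $G$ is $f$-AT for $f(v)=\min\{d_G(v),10\}$.*

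Together with the example of [10], recalled in Section 7, this settles all three versions.

**Corollary 2.** *The least $k$ such that every 3-connected non-complete planar graph is degree-truncated $k$-choosable is 10. The same holds for on-line choosability and for Alon–Tarsi orientations.*

**Method.** As in [7, 10, 12], each component of low-degree vertices is treated as a constraint on a face of the graph of high-degree vertices. The bound $11=5+3+3$ of [10] spends three colours on each of two faces and keeps five for Thomassen's theorem [9]. Planar graphs need not be 4-choosable, so we treat faces and edges together.

We encode each face by a polynomial ideal. A version of the degree-choosability theorem over commutative rings (Section 3) shows that these ideals are controlled by three explicit ideals in three variables (Section 4). Each of the three contains more than the cubes of the variables. An elimination lemma (Section 5) uses this surplus to save one colour in every step of a Thomassen-type induction (Section 6). Its starting point is the observation of Zhu [13] and Grytczuk and Zhu [4] that, in the polynomial form of Thomassen's argument, a cancellation overcharges only one neighbour of the deleted vertex.

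## 2. Face ideals

Ideals are in polynomial rings over $\mathbb Q$ unless stated otherwise, and are extended to larger polynomial rings without comment. For a set $Y$ of variables, $J|_Y$ is the ideal obtained from $J$ by setting all other variables to zero. A monomial *occurs in* an ideal if it has nonzero coefficient in some element of the ideal.

Put $\sigma(x,y)=x^2+xy+y^2$. A *standard ideal* on three variables is one of the following, for some naming $a,b,c$ of the variables:

$$\text{I: }\ (c,\ a^3,\ b^3),\qquad \text{II: }\ (\sigma(c,a),\ \sigma(c,b),\ c^3),\qquad \text{III: }\ (a,b,c)^3 .$$

In types I and II we call $c$ the *centre*. Type III has no centre. Since $(c-a)\sigma(c,a)=c^3-a^3$, every standard ideal contains $a^3$, $b^3$ and $c^3$.

Plane graphs are drawn on the sphere, and $V(\theta)$ is the set of vertices on the boundary of a face $\theta$.

**Definition.** Let $\theta$ be a face of a plane graph $H$. A homogeneous ideal $J\subseteq\mathbb Q[V(\theta)]$ is *tame* if it satisfies (G1), and *good* if it satisfies (G1) and (G2).

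- **(G1)** If a nonempty set $Y\subseteq V(\theta)$ lies in one component of $H$, then $\prod_{y\in Y}y^3\in J|_Y$.
- **(G2)** If the boundary of $\theta$ is a cycle $C$, and $W$ consists of three consecutive vertices of $C$, then there is a standard ideal $K$ on $W$ with
$$K\cdot\prod_{y\in V(C)\setminus W}y^4\subseteq J.$$

The unit ideal is good. The first half of the proof is the following theorem.

**Theorem 3.** *Let $H$ be a nonempty plane graph with a good ideal $J_\theta$ for each face $\theta$. Then a monomial with all exponents at most 9 occurs in $P_H\prod_\theta J_\theta$.*

Now let $G$ be as in Theorem 1, and let $X$ be its set of vertices of degree at least 10. Hladký, Král' and Schauz [5] proved that a connected graph is $d_G$-AT unless each of its blocks is complete or an odd cycle. So we may assume $X\neq\emptyset$.

Embed $G$, and add edges until any two vertices of $X$ on a common face are adjacent. This preserves $f$ and 3-connectivity. It suffices to treat the enlarged graph, since its polynomial is a multiple of the original one. Put $H=G[X]$.

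The faces of $G$ are bounded by induced cycles. So a face with a vertex outside $X$ has at most two vertices in $X$, and if it has two, they are consecutive. Its other vertices therefore lie in one component of $G-X$, which is adjacent to all its vertices in $X$. Hence, for a component $Q$ of $G-X$, the union of $V(Q)$ and the open edges and faces incident with $V(Q)$ is a face $\theta_Q$ of $H$. This face contains no other component of $G-X$, and $V(\theta_Q)$ is exactly the set of neighbours of $Q$ in $X$.

For $p\in V(Q)$ put
$$N_p=N_G(p)\cap X,\qquad g_p(t)=\prod_{v\in N_p}(t-v).$$
Regard $P_Q\prod_{p}g_p(p)$ as a polynomial in the variables $V(Q)$ with coefficients in $\mathbb Q[V(\theta_Q)]$. Let $J_Q$ be the ideal generated by the coefficients of the monomials $\prod_p p^{e_p}$ with $e_p<d_G(p)$ for all $p$. It is homogeneous. The second half of the proof is the following.

**Theorem 4.** *The ideal $J_Q$ is good for the face $\theta_Q$ of $H$.*

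*Proof of Theorem 1 from Theorems 3 and 4.* Give each face $\theta_Q$ the ideal $J_Q$, and give the other faces of $H$ the unit ideal. By Theorem 3, $P_H\prod_QJ_Q\not\subseteq(v^{10}:v\in X)$. So we can choose one of the defining generators $c_Q$ of each $J_Q$ such that $P_H\prod_Qc_Q\notin(v^{10}:v\in X)$. Up to sign, this product is the coefficient in $P_G$ of a monomial $\prod_{p\notin X}p^{e_p}$ with all $e_p<d_G(p)$. Thus $G$ is $f$-AT. ∎

## 3. Degree-choosability over a ring

Borodin [2] and Erdős, Rubin and Taylor [3] showed that if a connected graph cannot be coloured from lists of size $d(v)$, then each list is a disjoint union of colour sets belonging to the blocks. We prove an analogue in which the lists are monic polynomials over a nonzero commutative ring $A$.

Let $Q$ be a connected graph. An ordering of $V(Q)$ is *rooted at $q$* if $q$ is largest and every other vertex has a larger neighbour. Such an ordering exists for each $q$. In the associated lexicographic order, the leading monomial of $P_Q$ has coefficient $\pm1$, exponent $d_Q(q)$ at $q$, and exponent less than $d_Q(p)$ at each $p\ne q$.

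Given monic polynomials $\ell_p\in A[t]$, call a monomial *reduced* if each $p$ has exponent less than $\deg\ell_p$. The reduced monomials form an $A$-basis of $A[V(Q)]/(\ell_p(p):p\in V(Q))$. Reduction replaces a non-reduced monomial by lexicographically smaller ones, so a reduced leading term survives it.

**Lemma 5.** *Let $\ell_p,g_p\in A[t]$ be monic with $\deg\ell_p=\deg g_p+d_Q(p)$. Suppose that $P_Q\prod_pg_p(p)$ lies in $I=(\ell_p(p):p\in V(Q))$. Then $\ell_p=g_pf_p$ for monic polynomials $f_p$, and $P_Q\in(f_p(p):p\in V(Q))$.*

*Proof.* Fix $q$ and write $\ell_q=g_qf_q+r$ with $\deg r<\deg g_q$. Multiplying the hypothesis by $f_q(q)$ gives
$$P_Q\,r(q)\prod_{p\ne q}g_p(p)\in I.$$
If $r\neq0$, the leading monomial of this polynomial for an ordering rooted at $q$ is reduced, which is impossible. So $r=0$.

Let $\rho$ be the remainder of $P_Q$ modulo the $f_p(p)$. Then $\rho\prod_pg_p(p)$ lies in $I$ and has only reduced monomials, so it is zero. The $g_p$ are monic, so $\rho=0$. ∎

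**Lemma 6.** *Let $f_p\in A[t]$ be monic of degree $d_Q(p)$, and suppose $P_Q\in(f_p(p):p\in V(Q))$. Then each block $B$ of $Q$ is regular, say of degree $r_B$, and there are monic $h_B\in A[t]$ of degree $r_B$ such that $f_p=\prod_{B\ni p}h_B$ for all $p$.*

*Proof.* We use induction on $|V(Q)|$. A single vertex is trivial.

Suppose $Q$ has no cut vertex. Fix $p$ and apply Lemma 5 to $Q-p$ over the nonzero ring $A[p]/(f_p(p))$. Take $\ell_q=f_q$, and take $g_q=t-p$ for neighbours $q$ of $p$ and $g_q=1$ otherwise. For each neighbour $q$ we get $f_q(p)=0$ in this ring, that is, $f_p\mid f_q$. By symmetry and connectivity, all the $f_p$ are equal, as required.

Otherwise write $Q=Q_1\cup Q_2$, where $Q_1,Q_2$ are smaller connected graphs sharing only a vertex $c$. Reduce $P_{Q_i}$ modulo the $f_p(p)$ with $p\in V(Q_i)\setminus\{c\}$, and regard the result as a polynomial over $A[c]$. An ordering rooted at $c$ shows that some reduced monomial $\mu_i$ has coefficient $\pm\gamma_i(c)$, where $\gamma_i$ is monic of degree $d_{Q_i}(c)$.

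Taking the coefficient of $\mu_1$ in the hypothesis gives
$$\gamma_1(c)P_{Q_2}\in(f_p(p):p\in V(Q_2)).$$
Taking also the coefficient of $\mu_2$ gives $f_c\mid\gamma_1\gamma_2$, so $f_c=\gamma_1\gamma_2$ by degrees. By Lemma 5, $Q_2$ satisfies our hypothesis with $\gamma_2$ in place of $f_c$. Symmetrically, $Q_1$ satisfies it with $\gamma_1$. Apply induction to both. ∎

**Lemma 7.** *Let $g$ and $k=\sum k_it^i$ be monic polynomials in $A[t]$, with $\deg g\ge1$, whose product is a power of $t$. Then $g(0)^{i+1}k_i=0$ for $0\le i\le\deg k$. In particular, $g(0)^{\deg k+1}=0$.*

*Proof.* For $i\le\deg k$, the coefficient of $t^i$ in $gk$ is zero. So $g(0)k_i\in(k_0,\dots,k_{i-1})$. Multiply by $g(0)^i$ and use induction. ∎

For monic $f\in A[t]$, let $[f]=\tau^{\deg f}f(1/\tau)$, an element of the multiplicative group $1+\tau A[[\tau]]$. **We write this group additively.** Thus $[fg]=[f]+[g]$, and $[f]=0$ exactly when $f$ is a power of $t$. For a variable $v$ with an image in $A$, we abbreviate $[t-v]$ to $[v]$. Taking logarithmic derivatives shows that, for integers $m_v$,
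$$\sum_v m_v[v]=0\quad\Longrightarrow\quad\sum_v m_vv^j=0\ \text{ for all }j\ge1.\tag{1}$$

## 4. Proof of Theorem 4

Write $J=J_Q$ and $\theta=\theta_Q$. Let $A$ be any nonzero quotient of $\mathbb Q[V(\theta)]/J$. By the definition of $J$, Lemma 5 applies with $\ell_p=t^{d_G(p)}$. Lemma 6 then shows that each block $B$ of $Q$ is regular, and gives monic $h_B$ of degree $r_B$ with
$$\sum_{v\in N_p}[v]+\sum_{B\ni p}[h_B]=0\qquad(p\in V(Q)).\tag{2}$$

For $p\in V(B)$, let $Q(B,p)$ be the component of $Q-E(B)$ containing $p$.

**Branch rule.** *The class $[h_B]$ is an integer combination of the classes $[v]$ with $v\in N_q$ for some $q\in Q(B,p)$.*

This follows by induction from (2) at $p$, because every other block $B'$ at $p$ has a vertex $p'\ne p$, and $Q(B',p')\subsetneq Q(B,p)$. The argument uses (2) only at vertices of $Q(B,p)$.

In both applications below, all variables that are nonzero in $A$ lie in one component of $H$. This component lies in a single face of each block $B$. If $r_B\ge3$, then $B$ is not outerplanar, so some $p\in V(B)$ is not on that face. Then $Q(B,p)$ has no neighbour in the component, and $[h_B]=0$ by the branch rule. We replace these $h_B$ by 1. Now (2) still holds, and
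$$\deg h_B\le2,\ \text{ with equality only if $B$ is a cycle.}\tag{3}$$

### Proof of (G1)

Take $A=\mathbb Q[Y]/J|_Y$, which we may assume is nonzero. Fix $p_0\in V(Q)$. Among the vertices of $Q$ with a neighbour in $Y$, choose $p$ farthest from $p_0$ in $Q$. By the branch rule, every block $B$ at $p$ has $[h_B]=0$, except possibly the block leading towards $p_0$. By (2) and (3), there is a monic $k$ of degree at most 2 such that $k\prod_{y\in N_p\cap Y}(t-y)$ is a power of $t$. Lemma 7 gives $\prod_{y\in N_p\cap Y}y^3=0$ in $A$, which proves (G1).

### Proof of (G2)

Let $C$ and $W$ be as in (G2). Put $Y=V(C)\setminus W$, which is empty or spans a path of $C$. Put
$$\eta=\prod_{y\in Y}y^4,\qquad A=\mathbb Q[V(C)]/J,\qquad \bar A=A/\{a\in A:\eta a=0\}.$$
We must show that some standard ideal on $W$ vanishes in $\bar A$. We may assume $\bar A\ne0$. Write $W_p=N_p\cap W$.

Let $\Gamma$ be the subgraph of $G$ drawn in the closed disc $\theta\cup C$. Recall that every vertex of $C$ has a neighbour in $Q$. We use the following consequence of planarity.

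**(P)** *Let $D_1,D_2$ be disjoint connected subgraphs of $Q$ with two common neighbours $x,y$ on $C$. Then no connected subgraph $T$ of $\Gamma-D_1-D_2-\{x,y\}$ both meets $C$ and is adjacent to $D_1$ and $D_2$.*

Indeed, add a vertex $\infty$ outside the disc, adjacent to all of $C$. Such a $T$ would give a $K_{3,3}$ minor with sides $\{D_1,D_2,\infty\}$ and $\{x,y,T\}$.

An *end-block* is a block containing at most one cut vertex. Call a vertex of $Q$ *terminal* if it lies in an end-block and is not a cut vertex.

**Step 1. Eliminating $Y$ at terminal vertices.**

Let $p$ be a terminal vertex, in the block $B$, with a neighbour in $Y$. Put
$$g=\prod_{y\in N_p\cap Y}(t-y),\qquad k=h_B\prod_{v\in W_p}(t-v).$$
By (2), $gk$ is a power of $t$ in $A[t]$. Since $g(0)^4$ divides $\eta$, Lemma 7 shows that the coefficients of $1,t,t^2,t^3$ in $k$ vanish in $\bar A$. As $k$ is monic, $\deg k\ge4$. By (3),
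$$\text{a terminal vertex $p$ with a neighbour in $Y$ has }|W_p|\ge2.\tag{4}$$

Suppose $\deg k=5$. Then $W_p=W$ and $B$ is a cycle, so $B$ has another terminal vertex $q$. If $q$ had a neighbour in $Y$, then (4) would contradict (P) with $T=C-W$. So $N_q\subseteq W$. Subtracting (2) at $q$ from (2) at $p$ shows that $g\prod_{v\in W\setminus N_q}(t-v)$ is a power of $t$ in $A[t]$. Lemma 7 gives $g(0)^4=0$, contrary to $\bar A\ne0$.

Hence $\deg k=4$, and $k=t^4$ over $\bar A$. **From now on we work over $\bar A$.** We have shown that
$$\sum_{v\in W_p}[v]+\sum_{B\ni p}[h_B]=0\quad\text{if $p$ is terminal or has no neighbour in $Y$.}\tag{5}$$

**Step 2. Tight pairs.**

From here on, $x,y,z$ denote the vertices of $W$ in some order. Call $\{x,y\}$ *tight* if $x^3=y^3=0$ and at least one of $x$, $y$, $x-y$, $\sigma(x,y)$ is zero.

**(a)** *If $[x]+[y]+[k]=0$ with $k$ monic of degree at most 1, then $\{x,y\}$ is tight.*

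Here $(t-x)(t-y)$ divides $t^3$, so $x^3=y^3=0$. The remainder of $t^3$ on division by $(t-x)(t-y)$ is $\sigma(x,y)t-xy(x+y)$, so $\sigma(x,y)=0$.

**(b)** *If $p,q$ are terminal vertices of one block $B$, with $W_p\ne W_q$ and $W_p\cup W_q=\{x,y\}$, then $\{x,y\}$ is tight.*

If one of the two sets is empty, use (5) and (a). Otherwise we may assume $W_q=\{x\}$. Then $(t-x)h_B$ is a power of $t$, so $x^3=0$ by (3). Comparing (5) at $p$ and $q$ gives $y=x$ or $y=0$.

**(c)** *If $\{x,y\}$ and $\{x,z\}$ are tight, then a standard ideal vanishes.*

All three cubes vanish. If a variable is zero, we get type I. If $x=y=z$, we get type III. If $\sigma(x,y)=\sigma(x,z)=0$, we get type II with centre $x$. Up to symmetry, the remaining case is $x=y$ and $\sigma(x,z)=0$, which gives type II with centre $z$.

**(d)** *If $\{x,y\}$ is tight and $[z]=\alpha[x]+\beta[y]$ for integers $\alpha,\beta$, then a standard ideal vanishes.*

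By (1), $z^j=\alpha x^j+\beta y^j$ for $j\ge1$, and in particular $z^3=0$. If $x=0$ or $y=0$, we get type I. If $x=y$, we get type III. So assume $\sigma(x,y)=0$, which gives $xy^2=-x^2y$. If $x^2y=0$, we again get type III. Otherwise multiply $(\alpha x+\beta y)^2=\alpha x^2+\beta y^2$ by $y$ and by $x$. As $\bar A$ is a $\mathbb Q$-algebra, we obtain
$$\alpha(\alpha-2\beta-1)=0,\qquad\beta(\beta-2\alpha-1)=0.$$
So $z$ is one of $0$, $x$, $y$, $-x-y$. The first case gives type I. In the others, $\sigma(x,z)$ or $\sigma(y,z)$ equals $\sigma(x,y)$, which gives type II.

**Step 3. The case where $Q$ has a cut vertex or is $K_2$.**

Let $D_1,D_2$ be the sets of terminal vertices of two distinct end-blocks $B_1,B_2$. If $Q=K_2$, take instead its two single vertices, with $B_1=B_2=Q$. Each $D_i$ is connected and has exactly one neighbour $c_i$ in $Q-D_i$. The graph $Q_0=Q-D_1-D_2$ is either empty, or connected and adjacent to both $D_i$. By (P):

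$(*)$ If $x$ and $y$ are both adjacent to $D_1$ and to $D_2$, then $z$ is not adjacent to both, and $Q_0$ has no neighbour in $C-\{x,y\}$.

By 3-connectivity, each $D_i$ has at least two neighbours on $C$. By (4), it has at least two in $W$.

*If the neighbours of $D_i$ in $W$ are exactly $x$ and $y$, then $\{x,y\}$ is tight.* By (b), we may assume $W_p=\{x,y\}$ for all $p\in D_i$. By (a) and (3), we may then assume that $B_i$ is a cycle. Split the path $D_i$ into two nonempty subpaths. Both are adjacent to $x$, $y$ and $c_i$. As $z$ has a neighbour in $Q-D_i$, this contradicts (P) with $T=(Q-D_i)+z$.

Suppose each $D_i$ has exactly two neighbours in $W$. The two pairs are different, by $(*)$ and because every vertex of $W$ has a neighbour in $Q$. So (c) applies.

Otherwise we may assume that $D_1$ is adjacent to all of $W$. By $(*)$, $D_2$ has exactly two neighbours $x,y$ in $W$, and these form a tight pair. Also by $(*)$, every vertex $p$ of $Q(B_1,c_1)=Q-D_1$ satisfies (5) and has $W_p\subseteq\{x,y\}$. The branch rule, using (5) in place of (2), shows that $[h_{B_1}]$ is an integer combination of $[x]$ and $[y]$. By (5) at a neighbour of $z$ in $D_1$, so is $[z]$. Thus (d) applies.

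**Step 4. The case where $Q$ is a single vertex or is 2-connected.**

All vertices are terminal, so $\sum_{v\in W_p}[v]=-[h_Q]$ for every $p$. The sets $W_p$ cover $W$.

Suppose $[h_Q]=0$. Then $x^3=y^3=z^3=0$. If some $W_p$ is a singleton, that variable is zero and we get type I. Otherwise the pairs contained in the sets $W_p$ cover $W$. They are tight by (a), so (c) applies.

We may therefore assume that $Q$ is a cycle and no $W_p$ is empty. If (b) applies to two vertices $p,q$, then comparing (5) at $q$ and at a neighbour of $z$ shows that (d) applies. So assume that no two different sets $W_p,W_q$ have a union of size two.

*No two vertices $p,q$ have two common neighbours $x,y$ in $W$.* Suppose they do. By (P), they are not both adjacent to $z$, so we may assume $W_p=\{x,y\}$. Each component of $Q-\{p,q\}$ is adjacent to both $p$ and $q$, so by (P) it is not adjacent to $z$. Thus a third vertex $r$ of $Q$ has $W_r\subseteq\{x,y\}$, and our assumption forces equality. Contracting $Q$ to a triangle $pqr$ and a path of $C$ to an edge $xy$ gives a $K_5$ minor, a contradiction.

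Suppose $W_q=\{x\}$ for some $q$. Then every $W_p\ne\{x\}$ contains $y$ and $z$, so there is exactly one such vertex $p$. By (4), all other vertices $r$ of $Q$ have $N_r=\{x\}$. Then $\{p,x\}$ separates $Q-p$ from $y$ in $G$, a contradiction.

So every $W_p$ contains a pair, and no pair is used twice. Hence $Q$ is a triangle and the $W_p$ are the three pairs in $W$. By (1), $x+y=y+z=z+x$, so $x=y=z$. Then $(t-x)^2h_Q=t^4$, and differentiating at $t=x$ gives $4x^3=0$. We get type III. This proves Theorem 4. ∎

## 5. The fan lemma

**Lemma 8.** *Let $m\ge1$, and let $x,u_1,\dots,u_m$ and $w=u_{m+1}$ be distinct variables. Let $K_0=(x^3,u_1^3)$, and for $1\le j\le m$ let $K_j$ be a standard ideal on $\{x,u_j,u_{j+1}\}$. Put*
$$\pi=u_1\cdots u_m,\qquad E=(w-x)\prod_{j=1}^m(u_j-x).$$
*Then there is $F\in K_0K_1\cdots K_m$ such that the coefficient of $x^4$ in $EF$ is $\pi^4$.*

*Proof.* As $F$ ranges over $K_0\cdots K_m$, the coefficients of $x^4$ in $EF$ form an ideal $\mathcal L$ of $\mathbb Q[u_1,\dots,u_m,w]$. Multiplying $F$ by powers of $x$ shows that $\mathcal L$ also contains the coefficients of $x^0,\dots,x^3$. Suppose $\pi^4\notin\mathcal L$. We have
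$$E\equiv w\pi-x\Big(\pi+\sum_{j=1}^m\frac{w\pi}{u_j}\Big)\pmod{x^2}.\tag{6}$$
Taking $F=x^3\pi^3$ gives $\pi^4+\sum_jw\pi^4/u_j\in\mathcal L$. So for some $i\in\{1,\dots,m\}$,
$$w\pi^4/u_i\notin\mathcal L.\tag{7}$$

Call a monomial $x^e\mu$, with $\mu$ free of $x$, *available* in an ideal if the ideal has an element congruent to $x^e\mu$ modulo $x^{e+1}$. A product of available monomials is available in the product of the ideals. By (6),
$$\text{if $x^e\mu$ is available in $K_0\cdots K_m$ and $e\le4$, then }w\pi\mu\in\mathcal L.\tag{8}$$
In particular, $x^4\pi^3/u_i$ is not available in $K_0\cdots K_m$.

A standard ideal $K$ on $\{x,u,v\}$ has the following two properties.

- *If $v$ is its centre, then $v^2$ and $u^2v$ are available.* This is clear for type I. For type II, use $\sigma(v,x)$ and $v\sigma(v,u)-(u+v)\sigma(v,x)$.
- *If $v$ is not its centre, then $xu^2$ is available.* In types I and III it belongs to $K$. In type II, use $x\sigma(x,u)$.

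**Claim.** *The ideal $K_j$ has centre $u_{j+1}$ for $i\le j\le m$, and centre $u_j$ for $1\le j<i$.*

Suppose the first statement fails, and take the least $j\ge i$ for which it fails. Choose the following available monomials:

- $x^3$ from $K_0$;
- $u_k^2u_{k+1}$ from $K_k$ for $i\le k<j$;
- $xu_j^2$ from $K_j$;
- $u_k^3$ from every other $K_k$.

Their product is $x^4\pi^3/u_i$, a contradiction.

Suppose the second statement fails, and take the greatest $j$ with $1\le j<i$ for which it fails. Choose:

- $x^3$ from $K_m$;
- $u_ku_{k+1}^2$ from $K_k$ for $j<k<i$;
- $xu_{j+1}^2$ from $K_j$;
- $u_{k+1}^3$ from every other $K_k$.

The product is again $x^4\pi^3/u_i$. This proves the claim.

The centres of $K_1,\dots,K_{m-1}$ are therefore the variables $u_1,\dots,u_m$ other than $u_i$, each once. Taking their squares, and $x^3$ from $K_0$, shows that
$$x^3\pi^2/u_i^2\ \text{ is available in }K_0\cdots K_{m-1}.\tag{9}$$
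Also, $K_m$ has centre $w$, so it has type I or II.

*Suppose $K_m$ has type I.* Then $w\in K_m$, so (8) and (9) give $w^2\pi^3/u_i^2\in\mathcal L$. Take $w$ from $K_m$, $x^3$ from $K_{i-1}$, and $u_{k+1}^3$ from every other $K_k$, and multiply by $u_i^2$. This shows that $F=x^3w\pi^3/u_i$ belongs to $K_0\cdots K_m$. By (6),
$$\frac{w\pi^4}{u_i}+\sum_{j=1}^m\frac{w^2\pi^4}{u_iu_j}\in\mathcal L.$$
Every term of the sum is a multiple of $w^2\pi^3/u_i^2$. This contradicts (7).

*Suppose $K_m$ has type II.* Then $w^2$ is available in $K_m$, so (8) and (9) give $w^3\pi^3/u_i^2\in\mathcal L$. Take $\sigma(w,x)$ from $K_m$ and $u_{k+1}^3$ from every other $K_k$. For $F=\sigma(w,x)\pi^3$ we have
$$EF=(w^3-x^3)\,\pi^3\prod_{j=1}^m(u_j-x).$$
Its coefficient of $x^3$ is $-\pi^4$ plus a multiple of $w^3\pi^3$. So $\pi^4\in\mathcal L$, a contradiction. ∎

## 6. Proof of Theorem 3

**Gluing rule.** *Let $Z$ be a set of variables. Let $I_1$ be an ideal in the variables outside $Z$, in which a monomial $\mu_1$ occurs. Let $I_2$ be a homogeneous ideal such that $\mu_2$ occurs in $I_2|_Z$. Then $\mu_1\mu_2$ occurs in $I_1I_2$.*

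Indeed, choose $F_1\in I_1$ containing $\mu_1$ and a homogeneous $F_2\in I_2$ containing $\mu_2$. When $F_2$ is regarded as a polynomial in $Z$, the coefficient of $\mu_2$ is a nonzero constant, by homogeneity. So $\mu_1\mu_2$ has nonzero coefficient in $F_1F_2$.

**Proposition 9.** *Let $H$ be a 2-connected plane graph with a designated outer face bounded by $C$, and let $ab\in E(C)$. Give the inner face at $ab$ a tame ideal, and every other inner face a good ideal. Then in*
$$P_{H-ab}\prod_{\theta\text{ inner}}J_\theta$$
*there occurs a monomial with exponent 0 at $a$ and $b$, at most 5 on $C$, and at most 9 elsewhere.*

*Proof.* We use induction on $|V(H)|$. If $H$ is a triangle $abx$, set $a=b=0$. The two edges give $x^2$ and (G1) gives $x^3$, so $x^5$ occurs. Now let $|V(H)|\ge4$.

**Case 1: $H$ has a 2-cut $\{r,s\}$.**

Let $Z$ be the vertex set of a component of $H-\{r,s\}$ containing neither $a$ nor $b$. Exactly two faces $\theta_1,\theta_2$ are incident both with an edge meeting $Z$ and with an edge not meeting $Z$. The boundary of $\theta_i$ consists of an $r$–$s$ path $S_i$ with interior in $Z$ and an $r$–$s$ path avoiding $Z$. A face at $ab$ that meets $Z$ must be one of these two. We may assume that $\theta_1$ is inner.

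Let $H_1$ be $H-Z$, with the edge $rs$ drawn along $S_2$ if it is absent. This graph is 2-connected, and its outer cycle contains $ab$ and $V(C)\setminus Z$. Keep the ideals of the inner faces of $H$ that avoid $Z$, and give any other inner face of $H_1$ the unit ideal. By induction, a monomial obeying the required bounds outside $Z$ occurs in the ideal belonging to $H_1$. It therefore occurs in the possibly larger ideal
$$I_1=P_{H-Z-ab}\prod_{\theta\text{ inner},\ V(\theta)\cap Z=\emptyset}J_\theta.$$

Let $H_2$ consist of $Z\cup\{r,s\}$, the edges meeting $Z$, and an edge $rs$ drawn in $\theta_1$. It is 2-connected, and we take $S_2+rs$ as its outer cycle. Give the inner face bounded by $S_1+rs$ the tame ideal $J_{\theta_1}|_{V(S_1)}$. The other inner faces keep their good ideals. Induction, with $rs$ in the role of $ab$, gives a monomial in $Z$ with exponents at most 5 on $S_2$ and at most 9 elsewhere.

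If $\theta_2$ is the outer face of $H$, let $\mu_2$ be this monomial. Otherwise $Z$ avoids $C$, and we let $\mu_2$ be this monomial multiplied by $\prod_{y\in V(S_2)\cap Z}y^3$, which lies in $J_{\theta_2}|_Z$ by (G1). In both cases $\mu_2$ obeys the required bounds on $Z$ and occurs in $I_2|_Z$, where
$$I_2=P_{H_2-rs}\prod_{\theta\text{ inner},\ V(\theta)\cap Z\ne\emptyset}J_\theta.$$
The gluing rule finishes this case.

**Case 2: $H$ is 3-connected.**

Let $x$ be the neighbour of $a$ on $C$ other than $b$. List the neighbours of $x$ in their order around $x$ as $a=u_0,u_1,\dots,u_m,u_{m+1}=w$, where $xw\in E(C)$. Here $m\ge1$, and possibly $w=b$. For $0\le j\le m$, let $\theta_j$ be the inner face between $xu_j$ and $xu_{j+1}$, and put $Y_j=V(\theta_j)\setminus\{x,u_j,u_{j+1}\}$.

In a 3-connected plane graph, two face boundaries that intersect meet in a single vertex or a single edge. Hence the sets
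$$V(C),\quad\{u_1,\dots,u_m\},\quad Y_0,\ \dots,\ Y_m$$
are pairwise disjoint, and no $\theta_j$ is the inner face at $ab$. Put $\eta=\prod_j\prod_{y\in Y_j}y^4$.

Apply (G2) to each $\theta_j$ with $W=\{u_j,x,u_{j+1}\}$. The standard ideal obtained for $\theta_0$ contains $(x^3,u_1^3)$. In the notation of Lemma 8, we thus obtain a polynomial $F$ in $x,u_1,\dots,u_m,w$ such that $\eta F\in\prod_jJ_{\theta_j}$ and the coefficient of $x^4$ in $EF$ is $\pi^4$.

The graph $H'=H-x$ is 2-connected. Its inner faces are the inner faces of $H$ other than the $\theta_j$. Its outer cycle contains $V(C)\setminus\{x\}$, all the $u_j$ and all the $Y_j$. By induction, some
$$R\in P_{H'-ab}\prod_{\theta\text{ inner in }H'}J_\theta$$
contains a monomial $\mu$ obeying the bounds for $H'$.

The polynomial $(x-a)EF\eta R$ belongs to $P_{H-ab}\prod_{\theta\text{ inner}}J_\theta$. After setting $a=0$, its coefficient of $x^5$ is $\pi^4\eta R|_{a=0}$. So it contains the monomial $x^5\pi^4\eta\mu$. The vertices $u_1,\dots,u_m$ and those of the $Y_j$ lie off $C$ and have exponent at most $5+4=9$. The exponent of $x$ is 5, and all other exponents are as in $\mu$. ∎

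*Proof of Theorem 3.* We use induction on $|V(H)|$. Isolated vertices count as blocks. Choose an end-block $B$ of $H$ and a face $\phi$ of $B$ so that $\phi$ contains as many vertices of $H$ as possible.

We claim that $\phi$ contains all of $H-V(B)$. Otherwise another face of $B$ contains a component of $H-V(B)$. It therefore contains an end-block $B'$ of $H$, apart possibly from the cut vertex of $B$. One face of $B'$ then contains both $\phi$ and the non-cut vertices of $B$, contrary to our choice.

Let $Z$ be the set of vertices of $B$ that are not cut vertices of $H$, and let $Y=Z\cap V(\phi)$. The faces of $H$ meeting $Z$ are the faces of $B$ other than $\phi$, and one further face $\theta^*\subseteq\phi$, which has $V(\theta^*)\cap Z=Y$.

Let $I$ be the product of $P_B$ and the ideals of the faces of $B$ other than $\phi$. We claim that a monomial with exponents at most 5 on $Y$ and at most 9 elsewhere occurs in $I|_Z$. This is clear if $B$ is $K_1$ or $K_2$. Otherwise apply Proposition 9 to $B$ with outer face $\phi$, taking $a$ to be the cut vertex if there is one. After setting $a=0$, the remaining factor $b-a$ only raises the exponent of $b$ from 0 to 1.

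By (G1), $\prod_{y\in Y}y^3\in J_{\theta^*}|_Z$. So a monomial with all exponents at most 9 occurs in $(IJ_{\theta^*})|_Z$. If $Z=V(H)$, we are done. Otherwise apply induction to $H-Z$, keeping the ideals of the faces that avoid $Z$ and giving the remaining face the unit ideal. The gluing rule completes the proof. ∎

This completes the proof of Theorem 1.

## 7. Sharpness

For completeness we recall the construction of Xu, Zhou, Zhu and Zhu [10], in a slightly more uniform form.

Consider a triangular face $uxy$. Insert two triangles $p_1p_2p_3$ and $q_1q_2q_3$. Join $x$ to every $p_i$, join $y$ to every $q_i$, join $u$ to $p_2,p_3,q_2,q_3$, and add the edge $p_3q_3$. Let $S,T\subseteq\{1,\dots,7\}$ have size 3, and let $\alpha\notin\{0,\dots,7\}$. Give $p_1,p_2,p_3$ the lists $S$, $S\cup\{\alpha\}$, $S\cup\{\alpha,0\}$, and treat the $q_i$ likewise with $T$. These lists have size equal to the degree. If $u$ has colour $\alpha$ and the colours of $(x,y)$ lie in $S\times T$, then $p_3$ and $q_3$ are both forced to take colour 0. So, when $u$ has colour $\alpha$, this gadget forbids $S\times T$.

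Join two adjacent vertices $u,v$ to every vertex of a path on $72\cdot6$ vertices. Give $u$ and $v$ the same list of nine colours outside $\{0,\dots,7\}$. To each of their 72 proper colourings $(\alpha,\beta)$, assign its own segment $x_1\dots x_6$ of the path, with lists $\{\alpha,\beta,1,\dots,7\}$. Insert gadgets in the two faces at each edge of the segment, using $\alpha$ at $u$ and $\beta$ at $v$, to forbid the following pairs.

| Vertices | Forbidden colour pairs |
|---|---|
| $(x_1,x_2)$ and $(x_6,x_5)$ | $\{1,2,3\}\times\{4,5,6\}$ and $\{5,6,7\}\times\{4,5,6\}$ |
| $(x_2,x_3)$ and $(x_5,x_4)$ | $\{1,2,3\}\times\{5,6,7\}$ and $\{5,6,7\}\times\{5,6,7\}$ |
| $(x_3,x_4)$ | $\{2,3,4\}\times\{1,3,4\}$ and $\{1,3,4\}\times\{2,3,4\}$ |

Suppose $(u,v)$ is coloured $(\alpha,\beta)$. The first row prevents $x_2$ and $x_5$ from taking colour 4. The second row then forces the colours of $x_3$ and $x_4$ into $\{1,2,3,4\}$. The third forces these two colours to be equal. So there is no proper colouring.

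The graph is planar. It is 3-connected, because it is built on a triangulation and each inserted vertex has three paths, disjoint except at that vertex, to the corners of its face. Every list has size $\min\{d,9\}$. Hence 10 cannot be replaced by 9, and Corollary 2 follows. ∎

Our method does not apply to DP-colouring, for which the corresponding constant lies between 10 and 16 [10, 12].
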